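\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries A short proof of the Grote--Werner theorem\\ on approximation by random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $C^2_+$ convex body in $\RR^n$ and let $f$ be a continuous, positive probability density on its boundary. A theorem of Grote and Werner bounds the distance, in the symmetric difference metric, from $K$ to a suitable polytope with $N$ vertices in arbitrary position. The bound is an absolute constant times $N^{-2/(n-1)}$ times an integral involving $f$ and the curvature. We give a short, self-contained proof, with the constant $4$. The main step compares two independent random samples with their union. It replaces all the integral geometry of the earlier proofs, and no earlier approximation theorem is used.
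\end{abstract}

\section{Introduction and main result}

How closely a convex body can be approximated by a polytope with a given number of vertices is a classical question; see the surveys \cite{Hoehner,PSW}. We measure the error by the volume of the symmetric difference,
\[
\vol_n(K\Delta P)=\vol_n(K\setminus P)+\vol_n(P\setminus K).
\]
The body $K\subset\RR^n$ will be of class $C^2_+$: its boundary is $C^2$ and its Gaussian curvature $\kappa_K$ is positive. We write $\mu_{\partial K}$ for the surface measure and $\as(K)=\int_{\partial K}\kappa_K^{1/(n+1)}\dint\mu_{\partial K}$ for the affine surface area.

For inscribed polytopes with $N$ vertices, the least error is asymptotic to
\[
\tfrac12\operatorname{del}_{n-1}\,\as(K)^{\frac{n+1}{n-1}}\,N^{-\frac{2}{n-1}},
\]
where the constant $\operatorname{del}_{n-1}$ is of order $n$ \cite{Gruber,MS}. Ludwig \cite{Ludwig} proved the same formula for polytopes in arbitrary position, with another constant $\operatorname{ldel}_{n-1}$. By approximating the Euclidean ball, Ludwig, Sch\"utt and Werner \cite{LSW} showed that $\operatorname{ldel}_{n-1}$ is bounded, so that a factor $n$ is gained. Recently Gorodzha, Hoehner and Kur \cite{GHK} found its exact order, which is $n^{-1/2}$.

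Grote and Werner \cite{GW} worked directly on $K$, with random points drawn from an arbitrary density. Their main theorem is the following, with an unspecified absolute constant in place of $4$.

\begin{thm}\label{main}
Let $n\ge2$, let $K\subset\RR^n$ be a convex body of class $C^2_+$, and let $f:\partial K\to(0,\infty)$ be continuous with $\int_{\partial K}f\dint\mu_{\partial K}=1$. For every sufficiently large $N$ there is a polytope $P_f$ with exactly $N$ vertices such that
\begin{equation}\label{bound}
\vol_n(K\Delta P_f)\le 4\,N^{-\frac{2}{n-1}}\int_{\partial K}\frac{\kappa_K(x)^{\frac1{n-1}}}{f(x)^{\frac2{n-1}}}\dint\mu_{\partial K}(x).
\end{equation}
\end{thm}

By H\"older's inequality the integral is smallest when $f$ is proportional to $\kappa_K^{1/(n+1)}$, and then \eqref{bound} reads
\[
\vol_n(K\Delta P_f)\le4\,N^{-\frac{2}{n-1}}\as(K)^{\frac{n+1}{n-1}}.
\]
Up to the value of the constant, the theorem can therefore also be deduced from Ludwig's formula together with \cite{LSW} or \cite{GHK}.

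Each of these routes analyses the distribution of the facets of a random polytope. The argument in \cite{GW} uses the asymptotic formula of Sch\"utt and Werner \cite{SW} for the expected volume, a Blaschke--Petkantschin formula, Miles' moments of random simplices and the local estimates of Reitzner \cite{Reitzner}, and then extracts a cancellation between Gamma functions. The other two routes compute on the sphere and need \cite{Ludwig} to reach a general body. The proof below uses only Taylor's formula and the elementary properties of Poisson processes. It does not give the further factor $n^{-1/2}$ of \cite{GHK}.

The idea is as follows. The convex hull of a random sample from $\partial K$ lies at some random depth below a given boundary point. Doubling the sample multiplies the mean depth by about $2^{-2/(n-1)}=1-O(1/n)$. But the hull of the union of two independent samples contains both hulls. So the two depths differ, on average, by only a fraction $O(1/n)$ of their mean. Pushing each sample point outwards by the local mean depth leaves just this fluctuation, and gains the factor $n$.

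Several ingredients are borrowed. Enlarging a random inscribed polytope is the idea of \cite{LSW}, followed in \cite{GW,GHK}. The comparison of two independent copies with their union adapts the argument of Dekking and Host \cite{DH} for branching random walks. Our functional $Z$ is the height of a lifted Delaunay triangulation, written as a linear program as in \cite{Rajan}. Paraboloid models for random polytopes are standard, see \cite{CSY,Reitzner}, and the use of orthants to capture the origin appears in \cite{SW}. What we add is the observation that the Dekking--Host argument yields the factor $n$, and an outward push that varies along the boundary (see Remark~\ref{rem}).

Section 2 fixes notation and local coordinates, and Section 3 contains the proof.

\section{Preliminaries}

Put $d=n-1$. We write $[A]$ for the convex hull of a set $A$, $|\cdot|$ for the Euclidean norm, and $B_r$ for the closed ball of radius $r$ about the origin of $\RR^d$. We assume that $0$ is an interior point of $K$. With $N_K(x)$ the outer unit normal at $x\in\partial K$, set
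\[
h(x)=\langle x,N_K(x)\rangle>0,\qquad
\psi(x)=\frac{\kappa_K(x)^{1/d}}{2\,h(x)\,f(x)^{2/d}}.
\]
Thus the integral in \eqref{bound} equals $2\int_{\partial K}\psi h\dint\mu_{\partial K}$.

Let $P$ be a convex body with $0$ in its interior, and let $\|x\|_P=\inf\{s>0:x\in sP\}$ be its gauge. The map $(s,x)\mapsto sx$ on $(0,\infty)\times\partial K$ has Jacobian $s^{n-1}h(x)$, so
\begin{equation}\label{polar}
\vol_n(K\Delta P)=\int_{\partial K}\frac1n\,\bigl|\,\|x\|_P^{-n}-1\bigr|\,h(x)\dint\mu_{\partial K}(x).
\end{equation}
If $P=[0,v_1,\dots,v_k]$, then
\begin{equation}\label{gauge}
\|x\|_P=\min\Bigl\{\sum\alpha_i:\ \alpha_i\ge0,\ \sum\alpha_iv_i=x\Bigr\},
\end{equation}
and the minimum is attained using only the vertices of a facet containing $x/\|x\|_P$.

We use the following basic facts on Poisson processes, which we regard as random sets; see \cite[Chapter 2]{Kingman}. Restrictions and one-to-one images of a Poisson process are Poisson, with the restricted and the image intensity. The union of independent Poisson processes is Poisson, and the intensities add. Finally, Poisson processes on $\RR^d$ with bounded intensity functions $g$ can all be realised on one probability space so that they increase with $g$. To do so, take a process of intensity $1$ on $\RR^d\times[0,\infty)$ and project the points that lie under the graph of $g$.

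The next lemma is Taylor's formula in convenient coordinates.

\begin{lem}\label{chart}
Let $\varphi:\partial K\to\RR$ be continuous and let $\delta>0$. There are $r\in(0,1]$ and linear isomorphisms $A_x:\RR^d\to N_K(x)^\perp$, $x\in\partial K$, such that the maps
\[
\pi_x:B_r\to\partial K,\qquad \pi_x(y)=\frac{x+A_xy}{\|x+A_xy\|_K},
\]
have the following properties.
\begin{itemize}
\item[(i)] For $y\in B_r$ we have $|\varphi(\pi_x(y))-\varphi(x)|\le\delta$ and
\[
1+(1-\delta)\psi(x)|y|^2\le\|x+A_xy\|_K\le1+(1+\delta)\psi(x)|y|^2.
\]
\item[(ii)] The pull-back of $f\dint\mu_{\partial K}$ under $\pi_x$ has a density between $1-\delta$ and $1+\delta$.
\item[(iii)] The cone spanned by $\pi_x(B_r)$ contains a ball about $x$ whose radius is positive and independent of $x$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{chart}]
The gauge of $K$ is $C^2$ away from $0$. At $x\in\partial K$ its gradient is $N_K(x)/h(x)$, and its Hessian on $N_K(x)^\perp$ is $Q_x/h(x)$. Here $Q_x$ is the second fundamental form, which is positive definite with determinant $\kappa_K(x)$. Choose $A_x$ so that
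\[
Q_x(A_xy)=\kappa_K(x)^{1/d}f(x)^{-2/d}|y|^2.
\]
Then $\|x+A_xy\|_K=1+\psi(x)|y|^2+o(|y|^2)$. Taking determinants shows that $A_x$ has Jacobian $1/f(x)$. Since $\pi_x$ is injective and has derivative $A_x$ at $0$, the density in (ii) is $1+o(1)$ as $y\to0$.

By compactness, the linear maps $(s,y)\mapsto sx+A_xy$ and their inverses are bounded uniformly in $x$. This gives (iii) for every $r>0$. Moreover, $f$ and $\varphi$ are uniformly continuous, and so are the first two derivatives of the gauge near $\partial K$. The error terms above are therefore uniform in $x$, and (i) and (ii) hold for small $r$.
\end{proof}

\section{Proof of the main result}

The proof consists of two lemmas. The first concerns a flat model and is the only place where the dependence on the dimension matters. The second passes from the model to $K$.

For $Y\subset\RR^d$ define
\[
Z(Y)=\inf\Bigl\{\sum\lambda_i|y_i|^2:\ y_i\in Y,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_iy_i=0\Bigr\},
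\]
where the sums are finite and $\inf\emptyset=\infty$. If $Y$ is lifted to the paraboloid $y\mapsto|y|^2$, then $Z(Y)$ is the height of the convex hull above the origin. We also need the truncation
\[
Z_R(Y)=\min\{R^2,\,Z(Y\cap B_R)\}.
\]
Both $Z$ and $Z_R$ decrease when $Y$ grows, and $Z(sY)=s^2Z(Y)$ for $s>0$.

Let $\xi_s$ be a Poisson process on $\RR^d$ of constant intensity $s>0$, and put $m=\EE Z(\xi_1)$. Since $\xi_s$ has the law of $s^{-1/d}\xi_1$,
\begin{equation}\label{scaling}
\EE Z(\xi_s)=s^{-2/d}\,m.
\end{equation}

\begin{lem}\label{flat}
In every dimension $d\ge1$, the mean $m$ is finite and
\[
\EE|Z(\xi_1)-m|\le6.
\]
Moreover, $Z_R(\xi_s)\to Z(\xi_s)$ in $L^1$ as $R\to\infty$, for every $s>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{flat}]
In each of the $2^d$ open orthants $\sigma$, take the point of $\xi_1$ with the smallest maximum norm. Call this norm $S_\sigma$, and let $S=\max_\sigma S_\sigma$. No linear functional is positive at all the chosen points, so their convex hull contains $0$. They lie in $B_{\sqrt d\,S}$, and hence $Z(\xi_1)\le dS^2$. Since $\PP(S_\sigma>u)=e^{-u^d}$, we have $\EE S_\sigma^{2d}=2$. By Jensen's inequality,
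\[
m\le d\,\EE S^2\le d\Bigl(\sum_\sigma\EE S_\sigma^{2d}\Bigr)^{1/d}=2^{1+1/d}\,d.
\]

Let $\xi_1'$ be an independent copy of $\xi_1$, and write $X=Z(\xi_1)$ and $X'=Z(\xi_1')$. Then $\min\{X,X'\}\ge Z(\xi_1\cup\xi_1')$, and $\xi_1\cup\xi_1'$ has the law of $\xi_2$. So Jensen's inequality and \eqref{scaling} give
\[
\EE|X-m|\le\EE|X-X'|=2m-2\,\EE\min\{X,X'\}\le2\bigl(1-2^{-2/d}\bigr)m.
\]
By the bound on $m$, this is at most $8d\sinh(d^{-1}\log2)\le8\sinh(\log2)=6$.

For the last claim we may take $s=1$, by scaling. Each finite subset of $\xi_1$ lies in $B_R$ for large $R$, so $Z_R(\xi_1)\to Z(\xi_1)$ almost surely. Also $Z_R(\xi_1)\le dS^2$, because either $R^2\le dS^2$ or all the chosen points lie in $B_R$. Dominated convergence applies.
\end{proof}

We now define the random polytope. Let $\varphi:\partial K\to[0,\infty)$ be continuous. For $t>0$, let $\eta_t$ be a Poisson process on $\partial K$ with intensity $tf\dint\mu_{\partial K}$. It consists of a Poisson number of points, with mean $t$, drawn independently with density $f$. Put
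\[
\eps=t^{-2/d},\qquad
P_t=\bigl[\{0\}\cup\{(1+\eps\varphi(p))\,p:\ p\in\eta_t\}\bigr].
\]

\begin{lem}\label{limit}
We have
\[
\lim_{t\to\infty}t^{2/d}\,\EE\vol_n(K\Delta P_t)=\int_{\partial K}\EE\bigl|\psi(x)Z(\xi_1)-\varphi(x)\bigr|\,h(x)\dint\mu_{\partial K}(x).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{limit}]
Fix $\delta\in(0,1/2)$ and take $r$, $A_x$ and $\pi_x$ from Lemma \ref{chart}. Throughout, $t$ is large in terms of $\delta$, uniformly in $x$, and in particular $\eps\le\delta$. The constants in $O(\cdot)$ depend only on $n$, $K$, $f$ and $\varphi$.

\medskip\noindent
\emph{Step 1: only nearby points matter.}
For $0<\gamma\le\delta$, let $G$ be the event
\[
(1-\gamma)K\subset P_t\subset(1+\gamma)K.
\]
On $G$, the boundary of $P_t$ lies in the shell $\{1-\gamma\le\|\cdot\|_K\le1+\gamma\}$. For $x\in\partial K$, each vertex of a facet containing $x/\|x\|_{P_t}$ is then joined to $x$ by two segments in the shell, which meet at $x/\|x\|_{P_t}$. Since $\partial K$ contains no segment, compactness shows that the greatest length of a segment in the shell tends to $0$ with $\gamma$. By Lemma \ref{chart}(iii) we can thus fix $\gamma$ so that, on $G$ and for every $x$, all these vertices come from points of $\eta_t\cap\pi_x(B_r)$.

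The second inclusion in $G$ always holds when $t$ is large. For the first, cover $\partial K$ by finitely many non-empty relatively open sets of diameter at most $\gamma\min h$. If $\eta_t$ meets each of them, a comparison of support functions gives $(1-\gamma)K\subset[\eta_t]\subset P_t$. Each of these sets is missed with probability exponentially small in $t$. Hence
\begin{equation}\label{rare}
\PP(G^c)=o(\eps).
\end{equation}

\medskip\noindent
\emph{Step 2: the gauge of $P_t$ in terms of $Z$.}
Fix $x\in\partial K$, and let $Y=\{y_i\}$ be the set of $y\in B_r$ with $\pi_x(y)\in\eta_t$. The corresponding pushed points are
\[
v_i=\frac{x+A_xy_i}{c_i},\qquad\text{where}\quad c_i=\frac{\|x+A_xy_i\|_K}{1+\eps\varphi(\pi_x(y_i))}.
\]
Suppose that $G$ holds. By Step 1, only these points are needed in \eqref{gauge}. Substitute $\alpha_i=\lambda_ic_i$ there. As $x\notin N_K(x)^\perp$, the condition $\sum\alpha_iv_i=x$ becomes $\sum\lambda_i=1$ and $\sum\lambda_iy_i=0$. So $\|x\|_{P_t}$ is the minimum of $\sum\lambda_ic_i$ under exactly the constraints that define $Z(Y)$. In particular $Z(Y)\le r^2$, and Lemma \ref{chart}(i) gives
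\[
\frac{1+(1-\delta)\psi(x)Z(Y)}{1+\eps(\varphi(x)+\delta)}\le\|x\|_{P_t}\le\frac{1+(1+\delta)\psi(x)Z(Y)}{1+\eps(\varphi(x)-\delta)}.
\]
Put $\zeta=t^{1/d}Y$, $R=t^{1/d}r$ and $W=Z_R(\zeta)$. On $G$ we have $Z(Y)=\eps W$, so
\[
\|x\|_{P_t}-1=\eps\bigl(\psi(x)W-\varphi(x)\bigr)+O\bigl(\eps\delta(1+W)\bigr).
\]
Also $\|x\|_{P_t}$ lies between $(1+\delta)^{-1}$ and $(1-\delta)^{-1}$ on $G$. The mean value theorem therefore yields
\begin{equation}\label{pointwise}
\frac1{n\eps}\,\bigl|\,\|x\|_{P_t}^{-n}-1\bigr|=|\psi(x)W-\varphi(x)|+O\bigl(\delta(1+W)\bigr)\qquad\text{on }G.
\end{equation}

\medskip\noindent
\emph{Step 3: comparison with the flat model.}
By Lemma \ref{chart}(ii), $\zeta$ is a Poisson process on $B_R$ with intensity between $1-\delta$ and $1+\delta$. Realise $\zeta$, $\xi_{1-\delta}$, $\xi_1$ and $\xi_{1+\delta}$ together as in Section 2. Then both $W$ and $Z_R(\xi_1)$ lie between $Z_R(\xi_{1+\delta})$ and $Z_R(\xi_{1-\delta})$, so
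\[
\EE|W-Z(\xi_1)|\le\EE Z_R(\xi_{1-\delta})-\EE Z_R(\xi_{1+\delta})+\EE|Z_R(\xi_1)-Z(\xi_1)|.
\]
The right side does not depend on $x$. By Lemma \ref{flat} and \eqref{scaling}, it tends to
\[
\bigl((1-\delta)^{-2/d}-(1+\delta)^{-2/d}\bigr)m=O(\delta)
\]
as $t\to\infty$. Thus, for large $t$, the right side of \eqref{pointwise} has expectation
\[
\EE|\psi(x)Z(\xi_1)-\varphi(x)|+O(\delta).
\]

Since $W\le R^2\le1/\eps$, restricting this expectation to $G$ changes it by $o(1)$, by \eqref{rare}. Likewise, $G^c$ contributes only $o(\eps)$ to $\EE\vol_n(K\Delta P_t)$, because $P_t\subset2K$. Integrating against $h\dint\mu_{\partial K}$ and using \eqref{polar} on $G$, we find that $\eps^{-1}\EE\vol_n(K\Delta P_t)$ is within $O(\delta)$ of the asserted limit for all large $t$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=2\int_{\partial K}\psi h\dint\mu_{\partial K}$ be the integral in \eqref{bound}. Take $\varphi=m\psi$ and $t=0.9N$. By Lemmas \ref{flat} and \ref{limit},
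\[
\lim_{N\to\infty}N^{2/d}\,\EE\vol_n(K\Delta P_t)=0.9^{-2/d}\,\EE|Z(\xi_1)-m|\,\frac I2\le\frac{3I}{0.81}<4I.
\]
By Chebyshev's inequality, $\eta_t$ has fewer than $N$ points with probability tending to $1$. For large $N$, some outcome therefore gives a polytope $P$ with at most $N$ vertices and
\[
\vol_n(K\Delta P)<4I\,N^{-2/d}<\vol_n(K).
\]
In particular $P$ is $n$-dimensional. Adding a point just beyond the centre of a facet creates one new vertex, keeps the old ones, and adds as little volume as we wish. Repeating this until there are exactly $N$ vertices gives $P_f$.
\end{proof}

\begin{rem}\label{rem}
The push $\varphi$ cannot in general be taken constant. The ball of volume $1$ about $0\in\RR^d$ has squared radius at least $d/(2\pi e)$ and misses $\xi_1$ with probability $1/e$, so $m\ge d/(2\pi e^2)$. Let $K$ be the unit ball, and choose $f$ so that $\psi$ has values in some interval $[b,2b]$ and equals each endpoint on a third of the sphere. For constant $\varphi=c$, the limit in Lemma \ref{limit} is at least $\int_{\partial K}|m\psi-c|\dint\mu_{\partial K}\ge mI/12$. A factor of order $n$ is lost.

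The June 2017 arXiv version of \cite{GW} uses a single dilation for every $f$. Its last lemma rules out its Case 2 by integrating over $\partial K$ an inequality that is assumed for one direction only, and we could not justify that step. The statement of the theorem is not affected.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CSY} P. Calka, T. Schreiber and J. E. Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball, \emph{Ann. Probab.} 41 (2013), 50--108.

\bibitem{DH} F. M. Dekking and B. Host, Limit distributions for minimal displacement of branching random walks, \emph{Probab. Theory Related Fields} 90 (1991), 403--426.

\bibitem{GHK} Y. Gorodzha, S. Hoehner and G. Kur, Approximating the Euclidean ball by polytopes: surprising rates in high dimensions, arXiv:2610.34651 (2026).

\bibitem{GW} J. Grote and E. M. Werner, Approximation of smooth convex bodies by random polytopes, \emph{Electron. J. Probab.} 23 (2018); arXiv:1706.07623.

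\bibitem{Gruber} P. M. Gruber, Asymptotic estimates for best and stepwise approximation of convex bodies II, \emph{Forum Math.} 5 (1993), 521--538.

\bibitem{Hoehner} S. Hoehner, From circles to convex bodies: approximating curved shapes by polytopes, arXiv:2512.02379 (2025).

\bibitem{Kingman} J. F. C. Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{Ludwig} M. Ludwig, Asymptotic approximation of smooth convex bodies by general polytopes, \emph{Mathematika} 46 (1999), 103--125.

\bibitem{LSW} M. Ludwig, C. Sch\"utt and E. Werner, Approximation of the Euclidean ball by polytopes, \emph{Studia Math.} 173 (2006), 1--18.

\bibitem{MS} P. Mankiewicz and C. Sch\"utt, On the Delone triangulation numbers, \emph{J. Approx. Theory} 111 (2001), 139--142.

\bibitem{PSW} J. Prochno, C. Sch\"utt and E. M. Werner, Best and random approximation of a convex body by a polytope, \emph{J. Complexity} 71 (2022); arXiv:2111.07306.

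\bibitem{Rajan} V. T. Rajan, Optimality of the Delaunay triangulation in $\RR^d$, \emph{Discrete Comput. Geom.} 12 (1994), 189--202.

\bibitem{Reitzner} M. Reitzner, Random points on the boundary of smooth convex bodies, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2243--2278.

\bibitem{SW} C. Sch\"utt and E. Werner, Polytopes with vertices chosen randomly from the boundary of a convex body, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003, 241--422.

\end{thebibliography}

\end{document}
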